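\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bsa}{\mathbf{BSA}}
\newcommand{\as}{\mathbf{AS}}

\begin{document}

\title[Boolean surface area of polytopes]{Sharp estimates for the Boolean surface area of\\ intersections of halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersections of halfspaces form a basic class of Boolean functions, containing both linear threshold functions and CNF formulas. Their largest Gaussian surface area and their largest average sensitivity are known from the work of Nazarov and Kane.

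We describe the whole distribution of their pointwise sensitivity $s_K$. For every intersection $K\subseteq\{-1,1\}^n$ of $k$ halfspaces, with arbitrary real weights, we prove the dimension-free inequality
\[
\sum_{m\ge1}\bP[s_K\ge m]^2\le 18\log(k+1).
\]
Up to an absolute constant, this is the only restriction on how large the tail probabilities can be. It follows that for $k<2^n$ the largest Boolean surface area $\bE\sqrt{s_K}$ of such a set has order
\[
\sqrt{\log(k+1)\,\log\frac{en}{\log(k+1)}}\,.
\]
We also find the extremal order of every positive moment of the sensitivity, and we obtain a Littlewood--Offord inequality for polytopes that does not depend on the dimension.
\end{abstract}

\keywords{Intersections of halfspaces, sensitivity, Boolean surface area, Littlewood--Offord inequality}

\maketitle

\section{Introduction}
\label{intro}

This paper determines, up to absolute constants, how large the sensitivity of an intersection of halfspaces can be, and on how much of the discrete cube.

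\subsection*{Sensitivity and Boolean surface area}
For $x\in\{-1,1\}^n$, write $x^{\oplus i}$ for the point obtained by changing the sign of $x_i$. The \emph{sensitivity} of a set $K\subseteq\{-1,1\}^n$ at $x$ is
\[
s_K(x):=\#\{i:\one_K(x)\ne\one_K(x^{\oplus i})\}.
\]
Throughout, $x$ is uniformly distributed and logarithms are natural. The \emph{average sensitivity} and the \emph{Boolean surface area} of $K$ are
\[
\as[K]:=\bE\,s_K,\qquad \bsa[K]:=\bE\sqrt{s_K}.
\]
The first counts boundary edges. The second also records how these edges are shared among the vertices. It appears in the isoperimetric inequalities of Talagrand \cite{Tal93} and Eldan--Gross \cite{EG}, and it serves as a discrete counterpart of Gaussian surface area \cite{KOS}.

Both are linear functions of the tail probabilities
\[
p_m(K):=\bP[s_K\ge m],\qquad m\ge1.
\]
Indeed, given a sequence $b=(b_m)_{m\ge1}$, put $\varphi_b(s):=b_1+\dots+b_s$, with $\varphi_b(0)=0$. Then
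\begin{equation}\label{tailsum}
\bE\,\varphi_b(s_K)=\sum_{m\ge1}b_m\,p_m(K).
\end{equation}

\subsection*{The Boolean surface area of polytopes}
By a \emph{$k$-polytope} we mean a set
\[
K=\{x\in\{-1,1\}^n:\ \langle w_j,x\rangle\le\theta_j\ \text{ for } j=1,\dots,k\},
\]
with no assumption on $w_j\in\mathbb R^n$ or $\theta_j\in\mathbb R$. We always write
\[
L:=\log(k+1).
\]

Nazarov proved that an intersection of $k$ halfspaces in $\mathbb R^n$ has Gaussian surface area $O(\sqrt L)$; see \cite{KOS}. On the cube, Kane \cite{Kane} proved the sharp bound
\begin{equation}\label{kane}
\as[K]=O(\sqrt{nL}).
\end{equation}
O'Donnell, Servedio, and Tan \cite{OST} developed his method into a Littlewood--Offord theorem for polytopes. If every halfspace is a clause, so that $K$ is defined by a CNF formula, then Boppana's theorem \cite{Bop} gives the much smaller bound $\as[K]=O(L)$.

For Boolean surface area the answer is known when $k=1$. Klivans, O'Donnell, and Servedio \cite{KOS} showed that the maximum over halfspaces is $\Theta(\sqrt{\log n})$, so Nazarov's bound does not carry over verbatim. For general $k$, subadditivity and Jensen's inequality turn these results into
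\[
\bsa[K]=O\Bigl(\min\bigl\{k\sqrt{\log(en)},\ (nL)^{1/4}\bigr\}\Bigr),
\]
which is polynomial in $n$ already for $k=n$. To our knowledge the correct order has not been found before. It is given by our first theorem.

\begin{theorem}\label{thm:bsa}
Let $1\le k<2^n$. The maximum over all $k$-polytopes $K\subseteq\{-1,1\}^n$ satisfies
\[
\frac1{1600}\sqrt{L\log\frac{en}{L}}\ \le\ \max_K\,\bsa[K]\ \le\ 5\sqrt{L\log\frac{en}{L}}\,.
\]
\end{theorem}

For $k\ge2^n$ every subset of the cube is a $k$-polytope, and the maximum is $\sqrt n$.

The upper bound comes from a stronger statement, in which the dimension does not appear.

\begin{theorem}\label{thm:tail}
Let $K$ be a $k$-polytope in a cube of any dimension, and let $x,y$ be independent uniform points. Then
\begin{equation}\label{main}
\bE\min\{s_K(x),s_K(y)\}=\sum_{m\ge1}p_m(K)^2\le18L.
\end{equation}
In particular, $\bP[s_K\ge m]\le\sqrt{18L/m}$ for every $m\ge1$.
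\end{theorem}

By Cauchy--Schwarz, \eqref{main} contains Kane's bound \eqref{kane}. It also shows what remains of Boppana's theorem when clauses are replaced by arbitrary halfspaces. The mean of $s_K$ is no longer $O(L)$, as majority shows, but the median is, and so is the mean of the smaller of two samples.

Inequality \eqref{main} has a converse: every tail that it allows is attained, up to a constant factor.

\begin{theorem}\label{thm:converse}
Let $k\ge1$, and let $1\ge q_1\ge\dots\ge q_N>0$ satisfy $\sum_m q_m^2\le L$.
\begin{enumerate}
\item[(a)] In some dimension there is a $k$-polytope $K$ with $p_m(K)\ge q_m/200$ for all $m\le N$.
\item[(b)] For any $b_1,\dots,b_N\ge0$ and any $n\ge2N-1$, there is a $k$-polytope $K\subseteq\{-1,1\}^n$ with
\[
\sum_{m\le N}b_m\,p_m(K)\ge\frac1{200}\sum_{m\le N}b_mq_m.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:bsa} concerns the critical exponent $1/2$. The other moments behave as follows.

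\begin{corollary}\label{cor:moments}
Let $1\le k<2^n$. Up to factors depending only on $\alpha$, the maximum of $\bE\,s_K^\alpha$ over $k$-polytopes in $\{-1,1\}^n$ equals $L^\alpha$ if $0<\alpha<1/2$, and $n^{\alpha-1/2}\sqrt L$ if $\alpha>1/2$.
\end{corollary}

We estimate $\bsa$ through the tails of the sensitivity, as Chang, Slote, Tseng, Volberg, and Zhang \cite{CSTVZ} do for polynomial threshold functions. To control the tails we start from Kane's scheme \cite{Kane}. He adds the halfspaces one at a time and charges the new boundary edges to the points just removed. That argument works edge by edge, which suits $\as$ but not a nonlinear function of $s_K$.

The new ingredient is a weighting of the edges that depends on the point. We sort the coordinates by the size of their coefficients in the halfspace being added. At a point $x$, the $r$-th coordinate that moves $x$ outward receives weight $b_r$, and so does the $r$-th coordinate that moves it inward. For every nonnegative nonincreasing $b$, these weights make $\bE\,\varphi_b(s_K)$ telescope with no loss. The resulting charge is a martingale whose exponential moment is controlled by $\sum_m b_m^2$. Taking $b_m=p_m(K)$ then gives \eqref{main}.

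\begin{rem}
Kane's bound \eqref{kane} holds for intersections of $k$ unate sets. Theorem~\ref{thm:tail} does not, even for $k=1$. Talagrand \cite{Tal96} constructed monotone sets whose sensitivity is at least of order $\sqrt n$ on a constant fraction of the cube. So the ordering of the coordinates by weight has to enter the proof.
\end{rem}

Section~\ref{main-proof} contains the proof of Theorem~\ref{thm:tail}, and Section~\ref{converse} the proof of Theorem~\ref{thm:converse}. We deduce Theorem~\ref{thm:bsa} and Corollary~\ref{cor:moments} in Section~\ref{moments}. Section~\ref{extensions} treats general product measures and thresholds of halfspaces, and Appendix~\ref{LO} gives the Littlewood--Offord inequality.

\section{Main result and proofs}
\label{main-proof}

Fix a sequence $1\ge b_1\ge b_2\ge\dots\ge0$ with $b_m=0$ for $m>n$. Write $\varphi=\varphi_b$ and $\|b\|^2=\sum_mb_m^2$. Define the \emph{rank} of coordinate $i$ at $x$ by
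\[
r_i(x):=\#\{h\le i:\ x_h=x_i\}.
\]
Thus the coordinates equal to $+1$ have ranks $1,2,\dots$ from left to right, and so do the coordinates equal to $-1$. Put
\begin{equation}\label{defG}
G(x):=\sum_{i=1}^n x_i\bigl(b_{r_i(x)}+b_{r_i(x^{\oplus i})}\bigr).
\end{equation}
The first lemma bounds the effect of adding one halfspace.

\begin{lemma}\label{lem:step}
Let $H=\{x:\langle w,x\rangle\le\theta\}$, where $w_1\ge\dots\ge w_n\ge0$. Let $K\subseteq\{-1,1\}^n$ be arbitrary, and set $K'=K\cap H$ and $R=K\setminus H$. Then
\[
\bE\,\varphi(s_{K'})-\bE\,\varphi(s_K)\le\bE[\one_R\,G].
\]
\end{lemma}

\begin{proof}
Fix $x$, and abbreviate $s=s_K(x)$, $s'=s_{K'}(x)$, and $r_i=r_i(x)$. We claim that
\begin{equation}\label{pointwise}
\varphi(s')-\varphi(s)\le D(x):=\sum_{i=1}^n x_i\,b_{r_i}\bigl(\one_R(x)-\one_R(x^{\oplus i})\bigr).
\end{equation}
Let $t=s_H(x)$. Since the weights are nonnegative and sorted, we have the following description of the edges that cross $H$.
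\begin{itemize}
\item If $x\in H$, then $x^{\oplus i}\notin H$ exactly when $x_i=-1$ and $r_i\le t$.
\item If $x\notin H$, then $x^{\oplus i}\in H$ exactly when $x_i=+1$ and $r_i\le t$. In this case $s'\le t$, because $K'\subseteq H$.
\end{itemize}

\smallskip
\emph{Case 1: $x\in K$ and $x\in H$.} Let $u$ be the number of neighbors of $x$ in $R$, so that $s'=s+u$. All $t$ neighbors outside $H$ are outside $K'$, so $t\le s'$. The $u$ coordinates leading to $R$ have $x_i=-1$ and distinct ranks, all at most $t\le s+u$. As $b$ is nonincreasing,
\[
D(x)=\sum_{i:\,x^{\oplus i}\in R}b_{r_i}\ge b_{s+1}+\dots+b_{s+u}=\varphi(s')-\varphi(s).
\]

\smallskip
\emph{Case 2: $x\in K$ and $x\notin H$.} Now $x\in R$, and
\[
D(x)=\sum_{\substack{i:\ x_i=+1\\ x^{\oplus i}\notin R}}b_{r_i}-\sum_{\substack{i:\ x_i=-1\\ x^{\oplus i}\notin R}}b_{r_i}.
\]
The first sum includes the $t$ coordinates leading into $H$, so it is at least $\varphi(t)\ge\varphi(s')$. A neighbor counted in the second sum is outside both $H$ and $R$, hence outside $K$. The second sum therefore has at most $s$ terms. Their ranks are distinct, so it is at most $\varphi(s)$.

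\smallskip
\emph{Case 3: $x\notin K$ and $x\notin H$.} Let $U=\{i:x_i=+1,\ x^{\oplus i}\in R\}$ and $u=|U|$. Since $K$ is the disjoint union of $K'$ and $R$, we have $s\ge s'+u$. The coordinates in $U$ have distinct ranks, all greater than $t\ge s'$. The terms of $D(x)$ with $x_i=-1$ are nonnegative, so
\[
-D(x)\le\sum_{i\in U}b_{r_i}\le b_{s'+1}+\dots+b_{s'+u}\le\varphi(s)-\varphi(s').
\]

\smallskip
\emph{Case 4: $x\notin K$ and $x\in H$.} Here $s'\le s$. Every coordinate leading to $R$ has $x_i=-1$, so $D(x)\ge0$.

\smallskip
This proves \eqref{pointwise}. The change of variables $x\mapsto x^{\oplus i}$ gives
\[
-\bE\bigl[x_i\,b_{r_i(x)}\one_R(x^{\oplus i})\bigr]=\bE\bigl[x_i\,b_{r_i(x^{\oplus i})}\one_R(x)\bigr].
\]
Hence $\bE D=\bE[\one_RG]$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:mgf}
We have $\bE\,e^{G/8}\le\exp\bigl(\tfrac5{72}\|b\|^2\bigr)$.
\end{lemma}

\begin{proof}
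Let $N_i^{\pm}(x)=\#\{h<i:x_h=\pm1\}$. The two ranks in \eqref{defG} are $1+N_i^+$ and $1+N_i^-$, in some order. Therefore
\[
G(x)=F(x)-F(-x),\qquad\text{where}\quad F(x):=\sum_{i=1}^n x_i\,b_{1+N_i^-(x)}.
\]

Extend $x$ to an infinite sequence of independent signs, and let $F_\infty$ be the same sum taken over all $i\ge1$. Let $\xi_m$ be the number of entries $+1$ between the $(m-1)$-th and the $m$-th entry $-1$, with $\xi_1$ counted from the start of the sequence. The $\xi_m$ are independent, and $\bP[\xi_m=a]=2^{-a-1}$ for $a\ge0$. The coefficient $b_m$ is applied to these $\xi_m$ entries and to the $m$-th entry $-1$. So the series converges absolutely in $L^1$, and
\[
F_\infty=\sum_{m=1}^n b_m(\xi_m-1).
\]
Since $N_i^-$ depends only on $x_1,\dots,x_{i-1}$, we have $F=\bE[F_\infty\mid x_1,\dots,x_n]$. For $|\tau|<\log2$, Jensen's inequality gives
\[
\bE\,e^{\tau F}\le\bE\,e^{\tau F_\infty}=\prod_{m=1}^n\frac{e^{-\tau b_m}}{2-e^{\tau b_m}}.
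\]
By Cauchy--Schwarz,
\[
\bE\,e^{G/8}\le\bigl(\bE\,e^{F/4}\cdot\bE\,e^{-F/4}\bigr)^{1/2}\le\prod_{m=1}^n\bigl(5-4\cosh(b_m/4)\bigr)^{-1/2}.
\]

Finally, $\cosh(\sqrt u/4)$ is a power series in $u$ with nonnegative coefficients, so the function $\psi(u)=-\log\bigl(5-4\cosh(\sqrt u/4)\bigr)$ is convex on $[0,1]$. It satisfies $\psi(0)=0$ and $\psi(1)=0.1342\ldots<5/36$. Hence $\psi(b_m^2)\le\frac5{36}b_m^2$ for every $m$, which finishes the proof.
\end{proof}

\begin{prop}\label{prop:concave}
Every $k$-polytope $K\subseteq\{-1,1\}^n$ satisfies
\[
\bE\,\varphi(s_K)\le8L+\tfrac59\|b\|^2.
\]
\end{prop}

\begin{proof}
Write $K=H_1\cap\dots\cap H_k$. Let $K_0$ be the whole cube, $K_j=K_{j-1}\cap H_j$, and $R_j=K_{j-1}\setminus H_j$. The sets $R_j$ are disjoint, and $s_{K_0}=0$.

For each $j$, permute and negate the coordinates so that the weights of $H_j$ become nonnegative and sorted. This preserves the measure and the edges of the cube. Lemma~\ref{lem:step} then gives a function $G_j$, with the same distribution as $G$, such that
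\[
\bE\,\varphi(s_{K_j})-\bE\,\varphi(s_{K_{j-1}})\le\bE[\one_{R_j}G_j].
\]
Sum over $j$ and use disjointness, Jensen's inequality, and Lemma~\ref{lem:mgf}:
\[
\bE\,\varphi(s_K)\le\bE\max\{0,G_1,\dots,G_k\}
\le8\log\Bigl(1+\sum_{j=1}^k\bE\,e^{G_j/8}\Bigr)
\le8L+\tfrac59\|b\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The equality in \eqref{main} holds because $\min\{s_K(x),s_K(y)\}\ge m$ has probability $p_m(K)^2$.

The sequence $b_m=p_m(K)$ is nonincreasing, takes values in $[0,1]$, and vanishes for $m>n$. By \eqref{tailsum} and Proposition~\ref{prop:concave},
\[
\|b\|^2=\bE\,\varphi_b(s_K)\le8L+\tfrac59\|b\|^2,
\]
so $\|b\|^2\le18L$. The last assertion follows from $m\,p_m(K)^2\le\|b\|^2$.
\end{proof}

\section{A converse to the previous estimate}
\label{converse}

We now prove Theorem~\ref{thm:converse}. As in Kane's example for \eqref{kane}, we intersect randomly reflected copies of one biased halfspace. We take its weights from the prescribed tail, and we randomize its threshold.

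Let $k$ and $q_1,\dots,q_N$ be as in the theorem. Set
\[
v_i:=\tfrac12q_{\lceil i/2\rceil}\quad(1\le i\le2N-1),\qquad Z(x):=\sum_{i=1}^{2N-1}v_ix_i,\qquad T(u):=\bP[Z>u].
\]
Then $\sum_iv_i^2\le L/2$. Flipping any coordinate changes $Z$ by at most $1$, and flipping one of the first $2m-1$ coordinates changes it by at least $q_m$.

\subsection{The choice of the threshold}

\begin{lemma}\label{lem:threshold}
There is an integer $t$ such that
\[
T(t+1)\le\tfrac12T(t),\qquad T(t-2)\le4T(t),\qquad T(t)\ge\frac1{16k}.
\]
\end{lemma}

\begin{proof}
Let $t$ be the least integer for which the first inequality holds. It exists because $T=1$ near $-\infty$ and $T=0$ near $+\infty$. For integers $u<t$ we have $T(u+1)>T(u)/2$, which gives the second inequality.

By symmetry, $T(-1)\ge1/2$. So $T(t)\ge1/2$ if $t\le-1$, and $T(t)\ge2^{-t-2}$ otherwise. This proves the third inequality when $t\le2$. When $t\ge3$, Hoeffding's inequality gives
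\[
2^{-5t/3}\le2^{-t-2}\le T(t)\le e^{-t^2/L}.
\]
Thus $t\log2\le\frac53(\log2)^2L\le L$. Hence $2^t\le k+1\le2k$ and $T(t)\ge1/(8k)$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $t$ from Lemma~\ref{lem:threshold}, and put $\ell=\lceil1/(16T(t))\rceil\le k$. Choose an integer $Q$ with $2^{-Q}\le q_N/12$, and define
\[
\Theta(z):=t+\frac12+\frac32\sum_{i=1}^Q2^{-i}z_i,\qquad z\in\{-1,1\}^Q.
\]
For uniform $z$, the variable $\Theta$ is uniform on the midpoints of $2^Q$ equal subintervals of $[t-1,t+2]$. So every half-open interval $I\subseteq[t-1,t+2]$ of length $q_m$ satisfies
\begin{equation}\label{window}
\bP[\Theta\in I]\ge q_m/3-2^{-Q}\ge q_m/4.
\end{equation}

For part (a), take as variables $z$ and $x^{(1)},\dots,x^{(\ell)}\in\{-1,1\}^{2N-1}$. For part (b), take as variables only $x\in\{-1,1\}^{2N-1}$, and set $x^{(j)}_i=a^{(j)}_ix_i$. In this case $z$ and the sign vectors $a^{(1)},\dots,a^{(\ell)}$ are parameters, chosen independently and uniformly. In both cases put $Z_j=Z(x^{(j)})$, and let $K$ be defined by the $\ell$ linear inequalities
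\[
Z_j\le\Theta(z),\qquad j=1,\dots,\ell.
\]
In both cases $x^{(1)},\dots,x^{(\ell)},z$ are independent and uniform, and the next argument applies to both.

Let $A_j$ be the event that $t<Z_j\le t+1$ and $Z_{j'}\le t-2$ for all $j'\ne j$. These events are disjoint and independent of $z$. Since $(\ell-1)T(t-2)\le1/4$,
\begin{equation}\label{unique}
\sum_{j=1}^\ell\bP[A_j]\ge\ell\cdot\frac{T(t)}2\cdot\frac34\ge\frac3{128}.
\end{equation}

Fix $m\le N$ and suppose that $A_j$ occurs. Every inequality other than the $j$-th holds, and it still holds after one of the $x$-variables is flipped. Among the first $2m-1$ coordinates of $x^{(j)}$, at least $m$ have the same sign.
\begin{itemize}
\item If this sign is $-1$ and $\Theta\in[Z_j,Z_j+q_m)$, then the point lies in $K$, and flipping any one of these coordinates takes it out of $K$.
\item If this sign is $+1$ and $\Theta\in[Z_j-q_m,Z_j)$, then the point lies outside $K$, and flipping any one of these coordinates brings it into $K$.
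\end{itemize}
Both intervals lie in $[t-1,t+2]$. By \eqref{window} and \eqref{unique}, the event $s_K\ge m$ has probability at least $3q_m/512\ge q_m/200$.

This proves (a). In case (b) it shows that $p_m(K)$ is at least $q_m/200$ on average over the parameters. Multiply by $b_m$, sum over $m$, and fix parameters for which the sum is at least its average. Adding unused variables brings the dimension up to $n$.
\end{proof}

\section{The bounds for $\bsa$ and the other moments}
\label{moments}

In this section $1\le k<2^n$, so that $1/2<L<n$. Put $\Lambda=\log(en/L)$, which is greater than $1$. Put also $M=\lceil L\rceil$, so that $L\le M\le\min\{2L,n\}$.

\begin{proof}[Proof of Theorem~\ref{thm:bsa}]
Let $b_m=\sqrt m-\sqrt{m-1}$, so that $\frac1{2\sqrt m}\le b_m\le\frac1{\sqrt m}$. By \eqref{tailsum}, Theorem~\ref{thm:tail}, and Cauchy--Schwarz,
\[
\bsa[K]\le\sqrt M+\sqrt{18L}\Bigl(\sum_{M<m\le n}\frac1m\Bigr)^{1/2}
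\le\sqrt{2L}+\sqrt{18L\log(n/L)}\le\sqrt{20L\Lambda}.
\]

For the lower bound, let $g(u)=\min\{1,L/u\}$. Then $\int_0^ng(u)\,du=L\Lambda$, and $g(m)\le g(u)\le2g(m)$ for $m-1<u\le m$. With $N=\lceil n/2\rceil$, the monotonicity of $g$ gives
\[
\frac{L\Lambda}4\le\frac12\sum_{m\le n}g(m)\le\sum_{m\le N}g(m)\le L\Lambda.
\]
So $q_m=\sqrt{g(m)/\Lambda}$, $m\le N$, satisfies the hypotheses of Theorem~\ref{thm:converse}. Since $b_m\ge\frac12\sqrt{g(m)/L}$, part (b) of that theorem gives a $k$-polytope with
\[
\bsa[K]\ge\frac1{200}\sum_{m\le N}b_mq_m\ge\frac1{400\sqrt{L\Lambda}}\sum_{m\le N}g(m)\ge\frac{\sqrt{L\Lambda}}{1600}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Use \eqref{tailsum} with $b_m=m^\alpha-(m-1)^\alpha\le\max\{1,\alpha\}\,m^{\alpha-1}$.

If $\alpha<1/2$, Theorem~\ref{thm:tail} gives
\[
\bE\,s_K^\alpha\le M^\alpha+\sqrt{18L}\Bigl(\sum_{m>M}m^{2\alpha-2}\Bigr)^{1/2}=O_\alpha(L^\alpha).
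\]
If $\alpha>1/2$, it gives
\[
\bE\,s_K^\alpha\le\sqrt{18L}\Bigl(\sum_{m\le n}b_m^2\Bigr)^{1/2}=O_\alpha\bigl(n^{\alpha-1/2}\sqrt L\bigr).
\]

For the lower bounds, apply Theorem~\ref{thm:converse}(b) to a constant sequence $q_1=\dots=q_N=q$. It gives a $k$-polytope with $\bE\,s_K^\alpha\ge qN^\alpha/200$. Take $N=\lceil L/2\rceil$ and $q=1/2$ when $\alpha<1/2$. Take $N=\lceil n/2\rceil$ and $q=\sqrt{L/n}$ when $\alpha>1/2$.
\end{proof}

\section{Two extensions of the tail bound}
\label{extensions}

\subsection{General product measures}
Because Theorem~\ref{thm:tail} makes no assumption on the weights, it passes to arbitrary independent summands.

\begin{corollary}
Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^k$, and let $(X_i')$ be an independent copy of this sequence. Put $S=\sum_iX_i$ and $O=\prod_{j}(-\infty,\theta_j]$. If
\[
s=\#\{i:\one_O(S)\ne\one_O(S-X_i+X_i')\},
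\]
then $\sum_{m\ge1}\bP[s\ge m]^2\le18L$.
\end{corollary}

\begin{proof}
Take an independent uniform $x\in\{-1,1\}^n$, and exchange $X_i$ with $X_i'$ whenever $x_i=-1$. This does not change the law of $s$. Condition on the original vectors. Then $S$ is an affine function of $x$, the event $S\in O$ is a $k$-polytope $K$, and $s=s_K(x)$. Apply Theorem~\ref{thm:tail} to $K$, and remove the conditioning by Jensen's inequality.
\end{proof}

\subsection{Thresholds of halfspaces}
Qin, Yao, Zhao, and Zhou \cite{QYZZ} use random thinning to transfer bounds on noise sensitivity and Gaussian surface area from polytopes to thresholds of halfspaces. Together with the concavity of $\varphi_b$, their device also transfers \eqref{main}.

\begin{corollary}
Let $1\le r\le k$, and let $K$ consist of the points that lie outside fewer than $r$ of $k$ given halfspaces. Then
\[
\sum_{m\ge1}p_m(K)^2\le18e^2r^2\log(1+k/r).
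\]
\end{corollary}

\begin{proof}
Keep each halfspace independently with probability $1/r$. Let $\widetilde k$ be the number kept and $\widetilde K$ their intersection. Consider an edge from $x\in K$ to $y\notin K$. The point $x$ violates at most $r-1$ of the halfspaces, and $y$ violates one that $x$ does not. So this edge joins $\widetilde K$ to its complement with probability at least $\frac1r(1-\frac1r)^{r-1}\ge\frac1{er}$.

Take $b_m=p_m(K)$. By concavity, $\varphi_b(u)\ge\frac us\varphi_b(s)$ for $0\le u\le s$ and $s\ge1$. Apply this with $s=s_K(x)$, and with $u$ the number of edges at $x$ that are boundary edges of both $K$ and $\widetilde K$. It shows that, for every $x$, the average of $\varphi_b(s_{\widetilde K}(x))$ over the thinning is at least $\varphi_b(s_K(x))/(er)$. By \eqref{tailsum}, Theorem~\ref{thm:tail}, and Jensen's inequality,
\[
\frac{\|b\|^2}{er}\le\bE\sum_mb_m\,p_m(\widetilde K)\le\|b\|\;\bE\sqrt{18\log(1+\widetilde k)}\le\|b\|\sqrt{18\log(1+k/r)}.\qedhere
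\]
\end{proof}

We do not claim that the dependence on $r$ in this corollary is optimal.

\appendix

\section{Application: A Littlewood--Offord inequality for polytopes}
\label{LO}

Let $K$ be the $k$-polytope defined by $\langle w_j,x\rangle\le\theta_j$, and consider its inner boundary of width $2$,
\[
B:=\Bigl\{x:\ -2<\max_j\bigl(\langle w_j,x\rangle-\theta_j\bigr)\le0\Bigr\}.
\]
O'Donnell, Servedio, and Tan \cite{OST} proved that $\bP[B]=O(\sqrt{L/n})$ when all the coefficients have absolute value at least $1$, and they showed that this is sharp. Suppose now that each $w_j$ has only $m$ such coefficients, in positions that may depend on $j$. One can then no longer condition on the remaining coordinates, as one does for $k=1$. Theorem~\ref{thm:tail} nevertheless gives the same bound with $m$ in place of $n$, and it handles all scales of coefficients at once.

Let $w^*_{j,m}$ be the $m$-th largest of $|w_{j,1}|,\dots,|w_{j,n}|$, and put
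\[
B_m:=\bigl\{x\in K:\ \theta_j-\langle w_j,x\rangle<2w^*_{j,m}\ \text{ for some } j\bigr\}.
\]

\begin{prop}
We have $\sum_{m=1}^n\bP[B_m]^2\le150L$. In particular, if every $w_j$ has at least $m$ entries of absolute value at least $1$, then
\[
\bP[B]\le\sqrt{150L/m}.
\]
\end{prop}

\begin{proof}
Fix $m$. An index $j$ with $w^*_{j,m}=0$ contributes nothing to $B_m$. For every other $j$, choose $m$ coordinates $i$ with $|w_{j,i}|\ge w^*_{j,m}$, and let $Y_j(x)$ count those for which $w_{j,i}x_i<0$. By Hoeffding's inequality, $\bP[Y_j<m/4]\le e^{-m/8}$.

If the index $j$ shows that $x\in B_m$, then flipping any one of these $Y_j(x)$ coordinates takes $x$ out of $K$. Hence
\[
\bP[B_m]\le p_{\lceil m/4\rceil}(K)+\min\{1,ke^{-m/8}\}.
\]
By Theorem~\ref{thm:tail}, the squares of the first terms sum to at most $72L$. The squares of the second terms sum to at most
\[
\int_0^\infty\min\{1,k^2e^{-u/4}\}\,du=8\log k+4\le14L.
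\]
The triangle inequality in $\ell^2$ proves the first assertion, since $(\sqrt{72}+\sqrt{14})^2<150$. Under the hypothesis of the second assertion, $B$ is contained in each of $B_1,\dots,B_m$, so $m\,\bP[B]^2\le150L$.
\end{proof}

\end{document}
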